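\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\huz}{H^1_0(\Omega)}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\M}[1]{\mathcal{M}^{#1}_{0}(\Omega)}

\begin{document}

\title[A short proof for a Lazer--McKenna type problem]{A short existence proof for a Lazer--McKenna type problem with measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short variational proof of the existence theorem of Orsina and Petitta for singular problems modelled on
$$
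\begin{cases}
-\Delta u=\dfrac{\mu}{u^{\gamma}} & \text{in } \Omega,\\
u=0 & \text{on } \partial\Omega,\\
u>0 & \text{in } \Omega.
\end{cases}
$$
One argument covers every $\gamma>0$ and every nonnegative bounded diffuse measure $\mu$, and the measure is neither decomposed nor approximated. We also show that part of the original statement for $\gamma<1$ needs a correction, and we prove the corrected form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the singular Dirichlet problem
\begin{equation}\label{model}
\begin{cases}
-\Delta u=\dfrac{\mu}{u^{\gamma}} & \text{in } \Omega,\\
u=0 & \text{on } \partial\Omega,\\
u>0 & \text{in } \Omega,
\end{cases}
\end{equation}
together with its analogue for operators in divergence form. The set $\Omega\subset\mathbb{R}^N$, $N\ge2$, is open and bounded, $\gamma$ is positive, and the datum $\mu$ is a nonnegative bounded Radon measure.

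For smooth data the theory goes back to \cite{crt} and \cite{lm}. Boccardo and Orsina \cite{bo} reached data in $L^1(\Omega)$ by means of an increasing sequence of approximate solutions. Orsina and Petitta \cite[Theorems 3.4 and 5.3]{op} then treated diffuse measures, that is, measures vanishing on the sets of zero capacity. They give two proofs. If the absolutely continuous part $\mu_a$ of $\mu$ is not zero, they use the decomposition $\mu=f-\dive G$ of \cite{bgo}, a regularization adapted to it, and a barrier built from $\mu_a$. If $\mu_a=0$, they combine that decomposition with the approximation of $\mu$ from below by measures in a dual Sobolev space (\cite{dm,bp}). In both cases the approximate problems are solved by a fixed point argument.

Later papers work in wider settings, and they too approximate the measure. General nonlinearities are considered in \cite{olpe,ddo}, again starting from \cite{bgo}. Hara \cite{h} uses nonlinear potential theory and exhausts $\mu$ by measures with bounded potentials. The argument closest to ours is that of Klimsiak \cite{k}, who proves existence for Dirichlet operators, for all $\gamma>0$ and all diffuse data, together with the energy bound on $u^{(\gamma+1)/2}$. He keeps $\mu$ fixed while removing the singularity. However, he solves each regularized problem by a second approximation, in which $\mu$ is restricted to a nest of closed sets, and his comparison and limit arguments use the stochastic calculus of the associated Hunt process. Thus the existence result below is known, and our contribution is its proof.

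The reason for approximating $\mu$ is that functions in $\huz$ need not have any integrability with respect to it. Even after $s^{-\gamma}$ is replaced by $(s+\frac1n)^{-\gamma}$, the energy of the problem may be unbounded from below if $\gamma\le1$. Our point is that \emph{one can cut off the nonlinearity at infinity and leave the measure alone}. With
$$
\frac{(1-\frac sn)^+}{(s+\frac1n)^{\gamma}}\qquad\text{in place of}\qquad\frac1{s^{\gamma}},
$$
the energy is convex and nonnegative for every diffuse $\mu$, so Fatou's lemma yields a minimizer. The minimizer is bounded, so all the test functions we need are admissible. Since $\mu$ never changes, there is a single limit to take, and on the right hand side it is an instance of dominated convergence. No structure theorem for diffuse measures, fixed point theorem, barrier or probabilistic tool is involved. Besides elementary Sobolev space theory, we use only quasicontinuous representatives and the strong maximum principle.

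The other ingredients are borrowed. The test functions of Lemmas \ref{energy} and \ref{monotone}, and the lower bound by the first approximate solution, come from \cite{bo} and appear also in \cite[Section 5]{op}. Minimizing functionals that contain an integral against a diffuse measure is classical (see \cite{dm2}, and \cite{sv} for semilinear absorption terms). So is the use of convex combinations in Lemma \ref{mazur} (see \cite{fot}).

For $\gamma<1$ the statements of \cite{op} are not entirely correct as printed. The notion of solution adopted there ties the Sobolev exponent of $u$ to the capacity for which $\mu$ is diffuse. We show that this tie cannot always be achieved under the hypotheses of \cite[Theorem 3.4]{op} if $\gamma<1$, nor under those of \cite[Theorem 5.3]{op} if $\gamma<1$ and $N=2$. In these two cases we prove existence without it. In all other cases we obtain both theorems in their original sense.

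The plan is as follows. Section \ref{s2} lists the standard facts we use. Section \ref{s3} contains the statement and the construction of the approximate solutions, and Section \ref{s4} the passage to the limit. Section \ref{s5}, on which the proof does not depend, deals with the two exceptional cases.

\section{Preliminaries on capacity and measures}\label{s2}

\subsection{Diffuse measures and quasicontinuity}
For $p>1$ let $\capa_p$ be the variational $p$-capacity relative to $\Omega$. We write $\M{p}$ for the bounded Radon measures that vanish on Borel sets of zero $p$-capacity. If $p\le r$, H\"older's inequality gives $\capa_p\le C\capa_r^{p/r}$. Hence $\M{p}\subset\M{r}$, and $\capa_r$-quasicontinuous functions are $\capa_p$-quasicontinuous. We recall two facts (see \cite[Chapter 4]{hkm}).

\begin{itemize}
\item[(C1)] Each function in $W^{1,p}_{\rm loc}(\Omega)$ has a $\capa_p$-quasicontinuous representative, which is finite $\capa_p$-quasi everywhere. An inequality between two such representatives that holds a.e.\ in an open set holds there $\capa_p$-quasi everywhere.
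\item[(C2)] If $w_n\to w$ strongly in $W^{1,p}_0(\Omega)$, then along a subsequence these representatives converge $\capa_p$-quasi everywhere to that of $w$.
\end{itemize}

When no exponent is mentioned, the words \emph{diffuse}, \emph{quasicontinuous} and \emph{quasi everywhere} (q.e.) refer to $p=2$. Functions in $H^1_{\rm loc}(\Omega)$ are identified with their quasicontinuous representatives, so they are defined $\mu$-a.e.\ whenever $\mu$ is diffuse.

\begin{lemma}\label{mazur}
If $\{w_j\}$ is bounded in $\huz$, there are convex combinations $z_k$ of $\{w_j:j\ge k\}$ that converge strongly in $\huz$ and q.e.\ to some $w\in\huz$.
\end{lemma}

\begin{proof}
Apply Mazur's lemma to a weakly convergent subsequence, and then use (C2).
\end{proof}

\subsection{Notation and the maximum principle}
We set $s^+=\max(s,0)$. The letter $\omega$ always denotes an open set compactly contained in $\Omega$. We use the strong maximum principle in the following form, which comes from the weak Harnack inequality \cite[Theorem 8.18]{gt}.

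\begin{theorem}\label{smp}
Let $A$ be a bounded, measurable, uniformly elliptic matrix on a connected open set $U$. Let $w\in H^1(U)$ satisfy $w\ge0$ and $-\dive(A\nabla w)\ge0$. Then either $w=0$ a.e., or $w$ is essentially bounded away from zero on each compact subset of $U$.
\end{theorem}

\section{Assumptions and existence result}\label{s3}

Let $A(x)$ be a measurable symmetric matrix such that, for some $0<\alpha\le\beta$,
$$
A(x)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad |A(x)|\le\beta\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\mathbb{R}^N,
$$
and write $a(v,w)=\into A(x)\nabla v\cdot\nabla w\,dx$. For $\gamma>0$ and a nonnegative $\mu\in\M{2}$ we study
\begin{equation}\label{pb}
\begin{cases}
-\dive(A(x)\nabla u)=\dfrac{\mu}{u^{\gamma}} & \text{in } \Omega,\\
u=0 & \text{on } \partial\Omega,\\
u>0 & \text{in } \Omega.
\end{cases}
\end{equation}
We call a measure \emph{nontrivial} if it charges every connected component of $\Omega$. For connected $\Omega$ this just means that it is not zero. The condition is needed for $u$ to be positive, and it is tacitly used in \cite{op}.

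\begin{definition}\label{defi}
A \emph{solution} of \eqref{pb} is a quasicontinuous function $u\in W^{1,1}_{\rm loc}(\Omega)$ with the following properties: on each $\omega$ one has $u\ge c_\omega$ for some constant $c_\omega>0$;
\begin{equation}\label{weak}
a(u,\varphi)=\into\frac{\varphi}{u^{\gamma}}\,d\mu\qquad\text{for all }\varphi\in\mathcal{D}(\Omega);
\end{equation}
and $u\in W^{1,1}_0(\Omega)$ if $\gamma\le1$, while $u^{\frac{\gamma+1}{2}}\in\huz$ if $\gamma>1$.
\end{definition}

\begin{theorem}\label{main}
Let $\gamma>0$, and let $\mu\in\M{2}$ be nonnegative and nontrivial. Then \eqref{pb} has a solution $u$ with $u^{\frac{\gamma+1}{2}}\in\huz$. Moreover:
\begin{itemize}
\item if $\gamma\ge1$, then $u\in H^1_{\rm loc}(\Omega)$;
\item if $\gamma<1$ and $N\ge3$, then $u\in W^{1,q}_0(\Omega)$ with $q=\frac{N(\gamma+1)}{N-1+\gamma}$;
\item if $\gamma<1$ and $N=2$, then $u\in W^{1,p}_0(\Omega)$ for all $1<p<2$.
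\end{itemize}
\end{theorem}

\begin{remark}\label{compare}
In \cite[Definition 3.1]{op} it is required that
\begin{equation}\label{tie}
\mu\in\M{p}\quad\text{and}\quad u\in W^{1,p}_{\rm loc}(\Omega)\quad\text{for one and the same }p>1.
\end{equation}
The right hand side of \eqref{weak} is then read as $\into(f\psi+G\cdot\nabla\psi)\,dx$, where $\psi=\varphi u^{-\gamma}$ and $\mu=f-\dive G$ with $f\in L^1(\Omega)$, $G\in L^{p'}(\Omega)^N$. This number is the $\mu$-integral of the $\capa_p$-quasicontinuous representative of $\psi$. Indeed, the two agree for the mollifications of $\psi$, which are uniformly bounded and converge in $W^{1,p}_0(\Omega)$, and one concludes by (C2) and dominated convergence.

The solution of Theorem \ref{main} satisfies \eqref{tie} with $p=2$ if $\gamma\ge1$. It satisfies \eqref{tie} with $p=q<2$ if $\gamma<1$, $N\ge3$ and $\mu\in\M{q}\subset\M{2}$. In these cases it is therefore a solution in the sense of \cite{op}, whether or not $\mu_a=0$. For the remaining cases of \cite[Theorems 3.4 and 5.3]{op} see Section \ref{s5}.
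\end{remark}

\subsection{Approximate solutions and their estimates}
Let $\gamma$ and $\mu$ be as in Theorem \ref{main}. For $n\ge1$ define
$$
h_n(s)=\frac{(1-\frac sn)^+}{(s+\frac1n)^{\gamma}}\quad\text{if }s\ge0,\qquad h_n(s)=n^{\gamma}\quad\text{if }s<0.
$$
The function $h_n$ is continuous, bounded and nonincreasing, it vanishes on $[n,\infty)$, and $0\le h_n\le h_{n+1}$.

\begin{lemma}\label{approx}
There exists $u_n\in\huz$ with $0\le u_n\le n$ such that
\begin{equation}\label{pn}
a(u_n,\varphi)=\into h_n(u_n)\varphi\,d\mu\qquad\text{for all }\varphi\in\huz\cap L^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The function $H_n(s)=\int_s^\infty h_n(t)\,dt$ is convex and nonnegative. Hence
$$
J(w)=\frac12\,a(w,w)+\into H_n(w)\,d\mu
$$
is a convex coercive functional from $\huz$ to $[0,\infty]$, and $J(0)<\infty$. Apply Lemma \ref{mazur} to a minimizing sequence. By convexity $\{z_k\}$ is again minimizing. It converges strongly and $\mu$-a.e., so by Fatou's lemma its limit $w$ is a minimizer. Since $H_n$ is nonincreasing and vanishes on $[n,\infty)$, neither term of $J$ increases if $w$ is replaced by $u_n=\min(w^+,n)$. So $u_n$ is a minimizer too, and \eqref{pn} says that the derivative of $t\mapsto J(u_n+t\varphi)$ vanishes at $t=0$. We may differentiate under the integral because $h_n$ and $\varphi$ are bounded and $\mu$ is finite.
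\end{proof}

\begin{lemma}\label{energy}
Let $m=\frac{\gamma+1}{2}$. The sequence $v_n=(u_n+\frac1n)^m-n^{-m}$ is bounded in $\huz$.
\end{lemma}

\begin{proof}
Since $0\le u_n\le n$, both $v_n$ and $\varphi=(u_n+\frac1n)^\gamma-n^{-\gamma}$ belong to $\huz\cap L^\infty(\Omega)$. As $h_n(u_n)\varphi\le1$, the chain rule and \eqref{pn} give
\[
\frac{\gamma}{m^2}\,a(v_n,v_n)=a(u_n,\varphi)\le\mu(\Omega).\qedhere
\]
\end{proof}

\begin{lemma}\label{monotone}
One has $u_n\le u_{n+1}$ q.e. Moreover, for each $\omega$ there is $c_\omega>0$ such that $u_n\ge c_\omega$ q.e.\ in $\omega$ for all $n$.
\end{lemma}

\begin{proof}
Let $\varphi=(u_n-u_{n+1})^+$. Where $\varphi>0$ we have $h_n(u_n)\le h_n(u_{n+1})\le h_{n+1}(u_{n+1})$. Therefore
$$
a(\varphi,\varphi)=a(u_n-u_{n+1},\varphi)=\into\big(h_n(u_n)-h_{n+1}(u_{n+1})\big)\varphi\,d\mu\le0,
$$
and $\varphi=0$. Next, $u_1$ is a nonnegative supersolution. It cannot vanish identically on a component of $\Omega$, for then \eqref{pn} and $h_1(0)=1$ would give $\mu=0$ on that component. Since $\overline\omega$ meets finitely many components, Theorem \ref{smp} gives $u_1\ge c_\omega>0$ in $\omega$. By (C1) these inequalities hold q.e.
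\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{monotone}, the limit $u=\lim_n u_n\in(0,\infty]$ exists q.e., and $u\ge c_\omega$ in $\omega$. The functions $v_n$ of Lemma \ref{energy} tend q.e.\ to $u^m$, and hence so do their convex combinations given by Lemma \ref{mazur}. Thus $u^m$ coincides q.e.\ with a quasicontinuous function in $\huz$. In particular $u$ is quasicontinuous and finite q.e., and $u_n\uparrow u$ in $L^{\gamma+1}(\Omega)$.

The gradient bounds are read off from Lemma \ref{energy} and the identity
$$
m\,\nabla u_n=\Big(u_n+\frac1n\Big)^{1-m}\,\nabla v_n .
$$
If $\gamma\ge1$, the factor in front of $\nabla v_n$ is at most $c_\omega^{1-m}$ in $\omega$, so $\{u_n\}$ is bounded in $H^1(\omega)$. If $\gamma<1$, the factor is at most $(u+1)^{1-m}$. By Sobolev's inequality for $u^m$, this function lies in $L^r(\Omega)$ for $r=\frac{2N}{N-2}\cdot\frac{1+\gamma}{1-\gamma}$ if $N\ge3$, and for all $2<r<\infty$ if $N=2$. By H\"older's inequality $\{u_n\}$ is bounded in $W^{1,p}_0(\Omega)$, where $\frac1p=\frac12+\frac1r$. This gives $p=q$ if $N\ge3$, and any $p\in(1,2)$ if $N=2$.

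Hence $u_n$ converges to $u$ weakly in these spaces, and $u$ has the stated regularity and boundary behaviour (for $\gamma=1$, note that $u=u^m\in\huz$).

Finally, let $\varphi\in\mathcal{D}(\Omega)$ be supported in $\omega$. Then $a(u_n,\varphi)\to a(u,\varphi)$ by weak convergence. Also, q.e.\ in $\omega$, and so $\mu$-a.e.\ in $\omega$,
$$
0\le h_n(u_n)\le c_\omega^{-\gamma}\qquad\text{and}\qquad h_n(u_n)\to u^{-\gamma}.
$$
By dominated convergence, \eqref{pn} becomes \eqref{weak} in the limit.
\end{proof}

\section{The remaining cases for $\gamma<1$}\label{s5}

Let $\gamma<1$ and $q=\frac{N(\gamma+1)}{N-1+\gamma}$, and let $q'$ be the conjugate exponent, so that $q\le2\le q'$. Two cases stated in \cite{op} are not settled by Remark \ref{compare}:
\begin{itemize}
\item[(A)] $N=2$, so that $q=2$, and $\mu\in\M{2}$ (\cite[Theorem 5.3]{op});
\item[(B)] $\mu\in\M{q'}$ with $\mu_a$ nontrivial (\cite[Theorem 3.4]{op}).
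\end{itemize}
We show that in both cases existence holds if \eqref{tie} is dropped, and can fail if it is kept.

Case (A), and case (B) for diffuse $\mu$, are contained in Theorem \ref{main}. If $\mu$ charges a set of zero capacity, the values of $u$ on that set must be specified. We follow the convention of \cite{k,olpe,ddo}, which amounts to taking $u=+\infty$, and so $u^{-\gamma}=0$, there. With this convention the concentrated part of $\mu$ disappears from the equation.

\begin{corollary}\label{general}
Let $\mu$ be any nonnegative bounded Radon measure with $\mu_a$ nontrivial. Then there is a function $u$, equal to $+\infty$ on a suitable set of zero capacity, that has all the properties listed in Definition \ref{defi} and Theorem \ref{main}.
\end{corollary}

\begin{proof}
Borel sets of zero capacity are stable under countable unions, so one of them, say $E$, has maximal $\mu$-measure. The restriction of $\mu$ to $\Omega\setminus E$ is diffuse, and it dominates $\mu_a$ because $E$ is Lebesgue negligible. Apply Theorem \ref{main} to this restriction and set $u=+\infty$ on $E$.
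\end{proof}

In the next statement $u$ is taken $\capa_p$-quasicontinuous, with $p$ as in \eqref{tie}. By Remark \ref{compare}, \eqref{weak} then has the meaning it has in \cite{op}.

\begin{proposition}\label{counter}
Let $0<\gamma<1$. Call a nonnegative bounded measure $\mu$ \emph{admissible} if some $u$, locally bounded from below by positive constants, satisfies \eqref{weak} and \eqref{tie}.
\begin{itemize}
\item[(i)] Every admissible measure is diffuse.
\item[(ii)] There is a diffuse probability measure $\nu$, singular with respect to the Lebesgue measure, such that no $\mu\ge\nu$ is admissible.
\end{itemize}
\end{proposition}

\begin{proof}
(i) This is clear if $p\le2$. If $p>2$, then $u\in H^1_{\rm loc}(\Omega)$. Given a compact set $K$ of zero capacity, take $\varphi_j\in\mathcal{D}(\Omega)$, supported in a fixed $\omega$, with $\varphi_j\ge\chi_K$ and $\varphi_j\to0$ in $\huz$. Then $\int_Ku^{-\gamma}\,d\mu\le a(u,\varphi_j)\to0$. As $u$ is finite $\mu$-a.e., $\mu(K)=0$. The claim follows by inner regularity.

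(ii) We use two facts from \cite[Theorems 2.26 and 2.27]{hkm}. Sets of zero $2$-capacity have Hausdorff dimension at most $N-2$. For $1<p<N$, sets of dimension less than $N-p$ have zero $p$-capacity.

Fix a nonnegative, compactly supported $w\in\huz$ that equals $\log\log\frac1{|x-x_0|}$ near some $x_0\in\Omega$. For $j\ge1$ let $s_j=N-2+\frac1j$. In a ball on which $w^{1-\gamma}\ge2^j$, choose a Cantor set $K_j$ with $0<\mathcal{H}^{s_j}(K_j)<\infty$. Let $\nu_j$ be the restriction of $\mathcal{H}^{s_j}$ to $K_j$, normalized to have mass one, and let $\nu=\sum_j2^{-j}\nu_j$. Then $\nu$ is singular and diffuse, it belongs to $\M{p}$ for no $p<2$, and $\into w^{1-\gamma}\,d\nu=\infty$.

Suppose that $\mu\ge\nu$ is admissible. Then $p\ge2$ in \eqref{tie}, so $u\in H^1_{\rm loc}(\Omega)$. Let $\psi=\zeta u+w$, where $0\le\zeta\in\mathcal{D}(\Omega)$ equals one on the support of $w$. On that support $\psi u^{-\gamma}\ge(u+w)^{1-\gamma}\ge w^{1-\gamma}$. Testing \eqref{weak} with the mollifications of $\psi$, and using (C2) and Fatou's lemma, we get
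$$
\into w^{1-\gamma}\,d\nu\le\into\frac{\psi}{u^{\gamma}}\,d\nu\le a(u,\psi)<\infty,
$$
a contradiction.
\end{proof}

\begin{remark}
Let $\Omega$ be a ball. If \eqref{tie} is required, then $\mu=\nu$ is a counterexample in case (A), and $\mu=\nu+dx$ is a counterexample in case (B) for every $N\ge2$. The corresponding gaps in \cite{op} are the following. In case (A), the $W^{1,q}_0$ estimate uses the embedding of $\huz$ into $L^{2N/(N-2)}(\Omega)$, which needs $N\ge3$. In case (B), the decomposition of a measure in $\M{q'}$ provides a field $G\in L^{q}(\Omega)^N$, while the passage to the limit uses $G\in L^{q'}(\Omega)^N$. The latter corresponds to $\mu\in\M{q}$, which for $N\ge3$ is covered by Remark \ref{compare}.
\end{remark}

\end{document}
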